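\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\F}{{\mathbb F}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\Ex}{\operatorname{E}}

\begin{document}

\title{The constant in the joints theorem for flats}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A joint of a set of $k$-flats in $\F^{mk}$ is a point at which $m$ of the flats meet in
independent directions. Tidor, Yu and Zhao proved that $N$ flats have $O(N^{m/(m-1)})$ joints,
and conjectured that the best constant is the same as for lines; in the first case, that of
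planes in $\F^6$, it would be $\sqrt2/3=0.471\ldots$. We disprove this over every infinite
field by constructing $N$ planes with more than $0.588\,N^{3/2}$ joints. We also disprove the
conjecture for all $m\geq3$ and $k\geq3$. We then show that, for fixed $k$, the best constant
has order exactly $m^{k-1}$, and that for fixed $m$ it grows exponentially with $k$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{joint} of a set of $k$-dimensional affine subspaces ($k$-flats) of $\F^{mk}$ is a point
lying on $m$ of them whose directions together span $\F^{mk}$. The problem of bounding the number
of joints was raised for lines in $\mathbb R^3$ in \cite{CEG}. The order of magnitude was found by
Guth and Katz \cite{GK} in that case, and in \cite{KSS,Q} for lines in any dimension. Yu and Zhao
\cite{YZ} then obtained the best constant: $N$ lines in $\F^m$ have at most
$\lambda_mN^{m/(m-1)}$ joints, where
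\[
\lambda_m=\Big(\frac{m!}{m^m}\Big)^{1/(m-1)}.
\]
This is attained asymptotically by a star configuration, that is, by all the lines cut out by a
set of general hyperplanes. See \cite{CY1} for an exact form of the bound.

Tidor, Yu and Zhao \cite{TYZ} proved that the exponent $m/(m-1)$ is also correct for flats of any
dimension $k$. Their constant increases with $k$, but they conjectured that the best constant is
$\lambda_m$ for every $k$ (see Conjecture \ref{conj}). They singled out the case of planes in
$\F^6$, where the conjectured constant is $\sqrt2/3$ and the proved one is $\sqrt{10/3}$. We know
of no earlier construction that exceeds $\lambda_m$.

We will see in Example \ref{designs} and Theorem \ref{planes} that the conjecture is false for
planes in $\F^6$, where the constant is at least $163\sqrt3/480=0.588\ldots$. It is also false for
every $m\geq3$ and $k\geq3$ (see Theorem \ref{allflats}). In fact the upper bound of \cite{TYZ} is
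much the better guide to the growth of the constant. Writing $c(m,k)$ for the best asymptotic
constant, we show in Theorem \ref{order} that
\[
(am)^{k-1}\leq \frac{c(m,k)}{\lambda_m}\leq (2em)^{k-1}
\]
with $a>0$ absolute, the right hand side coming from \cite{TYZ}. Thus for each $k$ their bound is
sharp up to a factor independent of $m$. For fixed $m$ we show that $c(m,k)$ is exponential in $k$
(see Theorem \ref{exponential}). We do not determine $c(m,k)$ exactly for any $k\geq2$, and for
$k=2$ we leave the conjecture undecided for finitely many $m\geq5$.

All our configurations consist of some of the flats of a star configuration. The passage from
hypergraphs to such configurations appears in \cite{YZ} and is developed in \cite{CY2}, and
blowing up a small hypergraph was used in \cite{YZ} to produce multijoints of lines. Our
observation is that when $k\geq2$ a vertex of a star configuration is a joint in many different
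ways, so that most of the flats can be discarded while a large share of the joints survives.

\section{Preliminaries}

Throughout, $\F$ is an infinite field, $m\geq3$ and $k\geq1$ are integers, and $\theta=m/(m-1)$.
We write $[n]=\{1,\ldots,n\}$.

\begin{defn}
Let $J_{m,k}(N)$ be the largest number of joints of a set of at most $N$ $k$-flats in $\F^{mk}$,
each joint being counted once. We put
\[
c(m,k)=\liminf_{N\to\infty}\frac{J_{m,k}(N)}{N^{\theta}}.
\]
\end{defn}

Since we use the lower limit, our lower bounds apply to all large $N$. The number of partitions of
an $mk$-set into $m$ blocks of size $k$ is
\[
\Phi_k(m)=\frac{(mk)!}{k!^m\,m!}=\prod_{i=2}^m\binom{ik-1}{k-1}.
\]
In this notation the theorem and the conjecture of \cite[Section 1]{TYZ} read as follows.

\begin{thm}[Tidor, Yu and Zhao]\label{upper}
For every $N$ we have
\[
J_{m,k}(N)\leq\Big(\frac{(mk)!}{k!^m\,m^m}\Big)^{1/(m-1)}N^\theta
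=\lambda_m\,\Phi_k(m)^{1/(m-1)}N^\theta.
\]
\end{thm}

\begin{conj}[Tidor, Yu and Zhao]\label{conj}
As $N\to\infty$ we have $J_{m,k}(N)=(\lambda_m+o(1))N^\theta$.
\end{conj}

A counterexample for one value of $k$ gives counterexamples for all larger values.

\begin{lem}\label{monotone}
We have $c(m,k+1)\geq c(m,k)$.
\end{lem}

\begin{proof}
Let $\Lambda_1,\ldots,\Lambda_N$ be $k$-flats in $\F^{mk}$. Choose lines $L_1,\ldots,L_N$ through
the origin of $\F^m$, any $m$ of which span $\F^m$. If $p$ is a joint of the $\Lambda_i$, then
$(p,0)$ is a joint of the $(k+1)$-flats $\Lambda_i\times L_i$ in $\F^{m(k+1)}$.
\end{proof}

We next recall how set systems give rise to joints (compare \cite{YZ,CY2}).

\begin{defn}
Let $\EE$ be a family of $(m-1)k$-subsets of a finite set $S$. An $mk$-subset $U\subseteq S$ is
\emph{split} by $\EE$ if it has a partition into $k$-sets $A_1,\ldots,A_m$ with
$U\setminus A_i\in\EE$ for all $i$. We denote the number of split sets by $J(\EE)$.
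\end{defn}

\begin{prop}\label{transfer}
For every such family we have $J(\EE)\leq c(m,k)\,|\EE|^\theta$.
\end{prop}

\begin{proof}
We may assume that $\EE$ is nonempty. Regard $S$ as a subset of $\F$, and identify $\F^{mk}$ with
the affine space of monic polynomials of degree $mk$ in one variable. For $E\in\EE$, the
polynomials vanishing on $E$ form a $k$-flat $\Lambda_E$. For an $mk$-set $U$ there is a single
polynomial $p_U$ vanishing on $U$, and different sets give different points. The evaluations at the
elements of $U$ are affine coordinates with origin $p_U$, in which $\Lambda_{U\setminus A}$ is the
coordinate subspace indexed by $A$. So if $U$ is split, then $p_U$ is a joint. This shows that
$J_{m,k}(|\EE|)\geq J(\EE)$.

Now let $\EE_n$ consist of the subsets of $S\times[n]$ which project bijectively onto a member of
$\EE$. Then $|\EE_n|=|\EE|n^{(m-1)k}$. Every set which projects bijectively onto a split set is
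split by $\EE_n$, so $J(\EE_n)\geq J(\EE)n^{mk}$. Given a large $N$, take the largest $n$ with
$|\EE_n|\leq N$. Then $|\EE_n|=(1-o(1))N$, and the first paragraph applied to $\EE_n$ gives
\[
J_{m,k}(N)\geq J(\EE_n)\geq (1-o(1))\frac{J(\EE)}{|\EE|^\theta}N^\theta.\qedhere
\]
\end{proof}

Taking all unions of $m-1$ out of $n$ disjoint $k$-sets gives $\binom n{m-1}$ members and
$\binom nm$ split sets. Since
\begin{equation}\label{lambda}
\lim_{n\to\infty}\binom nm\Big/\binom n{m-1}^{\theta}=\frac{(m-1)!^{1/(m-1)}}{m}=\lambda_m,
\end{equation}
this recovers the conjectured value. Two classical designs already do better.

\begin{example}\label{designs}
(a) Let $m=3$ and $k=2$. Let $S=\F_2^3$, and let $\EE$ consist of its $14$ affine planes. A $6$-set
$U$ is the complement of a pair $\{x,x+\sigma\}$ with $\sigma\neq0$, and so it is the union of
three cosets of $\{0,\sigma\}$. Any two of these cosets form an affine plane. Thus all $28$ of the
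$6$-sets are split. The proof of Proposition \ref{transfer} yields $14n^4$ planes in $\F^6$ with at
least $28n^6$ joints, and
\[
c(3,2)\geq\frac{28}{14^{3/2}}=\sqrt{\frac27}>\sqrt{\frac29}=\lambda_3.
\]

(b) Let $m=4$ and $k=2$. The Steiner system $S(5,6,12)$ is a family of $132$ blocks of size $6$ in a
$12$-set $S$, such that each $5$-set lies in exactly one block. Let $\EE$ consist of the complements
of the blocks. If $U$ is an $8$-set, then the blocks containing $S\setminus U$ are the sets
$(S\setminus U)\cup A_i$, where $A_1,\ldots,A_4$ are pairs partitioning $U$. Thus all $495$ of the
$8$-sets are split, and
\[
c(4,2)\geq\frac{495}{132^{4/3}}>0.73>\Big(\frac3{32}\Big)^{1/3}=\lambda_4.
\]
\end{example}

For large ground sets it is easier to work with densities. Put
\[
\kappa(m,k)=\lim_{s\to\infty}\binom s{mk}\Big/\binom s{(m-1)k}^\theta
=\frac{((m-1)k)!^{\,\theta}}{(mk)!}.
\]
The following is immediate from Proposition \ref{transfer}.

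\begin{cor}\label{density}
Let $p,P>0$. Suppose that on arbitrarily large ground sets there are families which contain a
proportion at most $p+o(1)$ of the $(m-1)k$-sets, and which split a proportion at least $P-o(1)$ of
the $mk$-sets. Then $c(m,k)\geq\kappa(m,k)\,P\,p^{-\theta}$.
\end{cor}

We will twice use the inequality $\Pr[X>0]\geq(\Ex X)^2/\Ex X^2$ for a nonnegative random variable
$X$, which follows from the Cauchy--Schwarz inequality.

\section{Counterexamples for planes and for flats of higher dimension}

The affine planes of $\F_2^3$ are its $4$-subsets with sum zero, and this description leads to a
general construction. (Selecting sets by their sum in an abelian group is familiar from the theory
of constant weight codes \cite{GS}.)

\begin{prop}\label{group}
Let $G$ be a finite abelian group with $(m-1)G=0$, and let $g_1,\ldots,g_{mk}$ be independent
uniformly distributed elements of $G$. Let $P$ be the probability that $[mk]$ has a partition into
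$k$-sets $A_1,\ldots,A_m$ for which the sums $\sum_{j\in A_i}g_j$ are all equal. Then
\[
c(m,k)\geq\kappa(m,k)\,P\,|G|^\theta.
\]
\end{prop}

\begin{proof}
Let $S=G\times[n]$, and call the first coordinate of an element its label. Let $\EE$ consist of the
$(m-1)k$-subsets whose labels sum to zero. As $n\to\infty$, the labels of a fixed number of distinct
random elements become independent and uniform. So the density of $\EE$ tends to $1/|G|$, and a
proportion $P+o(1)$ of the $mk$-sets $U$ can be partitioned into $k$-sets $A_i$ with a common label
sum $\sigma$. For such a set the labels of each $U\setminus A_i$ sum to $(m-1)\sigma=0$, so $U$ is
split. Now apply Corollary \ref{density}.
\end{proof}

\begin{thm}\label{planes}
We have
\[
c(3,2)\geq\frac{163\sqrt3}{480}=0.5881\ldots.
\]
In particular, for all large $N$ there are $N$ planes in $\F^6$ with more than $0.588\,N^{3/2}$
joints.
\end{thm}

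\begin{proof}
We take $G=\F_2^3$ in Proposition \ref{group}, and count the sequences in $G^6$ which can be divided
into three pairs with a common sum $\sigma$. The sum of all six terms is then $3\sigma=\sigma$, so
the sequence determines $\sigma$.

For $\sigma=0$ the condition is that each element of $G$ occurs an even number of times. The
multiplicity patterns $(2,2,2)$, $(4,2)$ and $(6)$ give
\[
56\cdot90+56\cdot15+8=5888
\]
sequences. For $\sigma\neq0$ the condition is that, in each of the four cosets of $\{0,\sigma\}$,
the two elements occur equally often. According as three cosets, two cosets or one coset occur, we
get
\[
4\cdot720+12\cdot180+4\cdot20=5120
\]
sequences. Thus $P=(5888+7\cdot5120)/8^6=163/1024$. Since $\kappa(3,2)=24^{3/2}/720=\sqrt6/15$ and
$|G|^{3/2}=16\sqrt2$, the result follows.
\end{proof}

For $m\geq5$ and $k=3$ it is enough to discard flats at random.

\begin{thm}\label{allflats}
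We have $c(m,k)>\lambda_m$ whenever $m\geq3$ and $k\geq3$, and also whenever $m\in\{3,4\}$ and
$k=2$.
\end{thm}

\begin{proof}
By Example \ref{designs} and Lemma \ref{monotone}, we may assume that $k=3$ and $m\geq5$. Put
$n=m-1\geq4$.

Form $\EE$ by choosing each $3n$-subset of a large set independently with probability $1/10$. For a
fixed $3m$-set $U$, let $X$ count the partitions of $U$ into triples which show that $U$ is split.
If $\pi$ is a fixed partition into triples and $\pi'$ is a uniformly random one, then
\[
R_m:=\frac{\Ex X^2}{(\Ex X)^2}=\Ex\big[10^{|\pi\cap\pi'|}\big]
=\sum_{j=0}^m\binom mj9^j\,\frac{\Phi_3(m-j)}{\Phi_3(m)}.
\]
Here $\Phi_3(0)=1$, and we have expanded $(1+9)^{|\pi\cap\pi'|}$ as a sum over the sets of common
triples. The proportion of split sets is at most $1$ and has expectation at least $1/R_m$. The
density of $\EE$ is $1/10+o(1)$ with probability $1-o(1)$. Hence Corollary \ref{density} applies,
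and gives
\begin{equation}\label{random}
c(m,3)\geq\kappa(m,3)\,10^{1+1/n}/R_m.
\end{equation}

To estimate $R_m$, put $b_i=9i/\binom{3i-1}2$, so that
\[
R_m=\sum_{j=0}^m\frac{b_mb_{m-1}\cdots b_{m-j+1}}{j!}.
\]
The values $b_1,\ldots,b_5$ are $9,\frac95,\frac{27}{28},\frac{36}{55},\frac{45}{91}$, which give
$R_5<1.78$. For $m\geq6$ we have $b_m\leq2/n$, and comparing terms gives
\[
R_m\leq1+b_m\Big(1+\frac{R_{m-1}-1}2\Big).
\]
By induction, $R_m\leq1+2.8/n<1.8$ for $m\geq6$. In all cases $R_m\leq e^{2.8/n}$. Since
$\log10>2.3$, it follows from \eqref{random} that
\[
c(m,3)\geq10\,e^{-1/(2n)}\kappa(m,3).
\]

On the other hand, Stirling's formula gives
\[
\frac{(3n)!}{n!}\geq\sqrt3\,e^{-1/(12n)}\,27^n(n/e)^{2n}\geq e^{1/2}\,27^n(n/e)^{2n}.
\]
Therefore
\begin{align*}
\frac{\lambda_m}{\kappa(m,3)}&=3(3n+1)(3n+2)\Big(\frac{n!}{(3n)!}\Big)^{1/n}\\
&\leq e^{2-1/(2n)}\Big(1+\frac1{3n}\Big)\Big(1+\frac2{3n}\Big)\leq e^{2+1/(2n)}.
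\end{align*}
We conclude that $c(m,3)/\lambda_m\geq10\,e^{-2-1/n}\geq10\,e^{-9/4}>1$.
\end{proof}

\section{The growth of the constant}

We first let $m$ grow. A random family would have to be dense enough that no element of a typical
$mk$-set is left without a block, and this costs a factor of $\log m$. To avoid the loss we use the
following theorem of Pikhurko \cite{P} on Tur\'an systems.

\begin{thm}[Pikhurko]\label{turan}
There is an absolute constant $C\geq1$ with the following property. For all $n\geq m\geq2$ there is
a family $\TT$ of at most $\frac Cm\binom n{m-1}$ subsets of $[n]$ of size $m-1$, such that every
$m$-subset of $[n]$ contains a member of $\TT$.
\end{thm}

We will also need a weak form of Walkup's theorem \cite{W} on matchings in random bipartite graphs.
We include the short proof.

\begin{lem}\label{matching}
Let $U$ and $U'$ be disjoint $m$-sets. Suppose that each vertex is joined to seven vertices of the
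other set, all choices being uniform and independent, with repetitions allowed. Then the resulting
bipartite graph has a perfect matching with probability at least $1/2$.
\end{lem}

\begin{proof}
If there is no perfect matching, then by Hall's theorem there are subsets of $U$ and of $U'$, of
total size $m+1$, with no edge between them. Let $r\leq(m+1)/2$ be the size of the smaller one. All
$7r$ of its choices lie in the complement of the other subset, which has $r-1$ elements; in
particular $r\geq2$. We have $\binom m{r-1}\leq\binom mr\leq(em/r)^r$ and $(r-1)/m<1/2$. So the
probability of failure is at most
\[
2\sum_{2\leq r\leq(m+1)/2}\binom mr\binom m{r-1}\Big(\frac{r-1}m\Big)^{7r}
\leq2\sum_{r\geq2}\Big(\frac{e^2}{32}\Big)^r<\frac12.\qedhere
\]
\end{proof}

\begin{lem}\label{relation}
For $n\geq m$ there is a random relation $\sim$ on the $(m-1)$-subsets of $[n]$ with the following
properties.
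\begin{enumerate}
\item For all $B$ and $B'$, the probability that $B\sim B'$ is at most $14C/m$.
\item Let $U$ and $U'$ be $m$-subsets of $[n]$. Form the bipartite graph on disjoint copies of $U$
and $U'$ in which $x$ is joined to $y$ when $U\setminus\{x\}\sim U'\setminus\{y\}$. This graph has
a perfect matching with probability at least $1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\TT$ be as in Theorem \ref{turan}. For each $(m-1)$-set $B$ and each $i\in[7]$, let $\TT_{B,i}$
and $\TT'_{B,i}$ be the images of $\TT$ under uniformly random permutations of $[n]$, all of these
permutations being independent. Put $B\sim B'$ if, for some $i$, we have $B'\in\TT_{B,i}$ or
$B\in\TT'_{B',i}$. Each of these $14$ events has probability at most $C/m$, which proves (1).

For $x\in U$ and $i\in[7]$, consider the set
\[
\{y\in U' : U'\setminus\{y\}\in\TT_{U\setminus\{x\},i}\}.
\]
It is nonempty by the choice of $\TT$, and its distribution is invariant under the permutations of
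$U'$. An element picked uniformly from it is therefore uniformly distributed in $U'$, and is a
neighbor of $x$. In the same way, the families $\TT'_{U'\setminus\{y\},i}$ give seven uniformly
distributed neighbors of each $y\in U'$. These $14m$ choices come from different permutations, so
they are independent. Now (2) follows from Lemma \ref{matching}.
\end{proof}

\begin{thm}\label{order}
There is an absolute constant $a>0$ such that, for all $m\geq3$ and $k\geq2$,
\[
(am)^{k-1}\leq\frac{c(m,k)}{\lambda_m}\leq(2em)^{k-1}.
\]
In particular, for fixed $k$ the order of $c(m,k)$ is $m^{k-1}$.
\end{thm}

\begin{proof}
Note first that $1/e\leq\lambda_m\leq1$, since $m!\geq e(m/e)^m$. So the last assertion follows from
the displayed one. The upper bound follows from Theorem \ref{upper}, because each of the $m-1$
factors of $\Phi_k(m)$ satisfies
\[
\binom{ik-1}{k-1}\leq\Big(\frac{eik}{k-1}\Big)^{k-1}\leq(2em)^{k-1}.
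\]

For the lower bound, let $S$ be the disjoint union of $k$ copies of $[n]$, and write subsets of $S$
as $k$-tuples of subsets of $[n]$. Take independent copies $\sim_2,\ldots,\sim_k$ of the relation in
Lemma \ref{relation}. Let $\EE$ consist of the tuples $(B_1,\ldots,B_k)$ of $(m-1)$-sets with
$B_1\sim_jB_j$ for $2\leq j\leq k$. Then
\[
\Ex|\EE|\leq\Big(\frac{14C}m\Big)^{k-1}\binom n{m-1}^k.
\]

There are $M=\binom nm^k$ tuples $U=(U_1,\ldots,U_k)$ of $m$-sets. Fix one of them. With probability
at least $2^{-(k-1)}$ there are bijections $\mu_j:U_1\to U_j$, for $2\leq j\leq k$, such that
$U_1\setminus\{x\}\sim_jU_j\setminus\{\mu_j(x)\}$ for all $x\in U_1$. In that event the $k$-sets
\[
A_x=\big(\{x\},\{\mu_2(x)\},\ldots,\{\mu_k(x)\}\big),\qquad x\in U_1,
\]
partition $U$, and each $U\setminus A_x$ belongs to $\EE$. So the number $Y$ of split tuples $U$
satisfies $\Ex Y\geq2^{-(k-1)}M$.

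For every outcome we have $Y\leq M$, and $Y\leq c(m,k)|\EE|^\theta$ by Proposition \ref{transfer}.
Since $1/m+1/\theta=1$, it follows that $Y\leq M^{1/m}c(m,k)^{1/\theta}|\EE|$. Taking expectations
and rearranging, we obtain
\[
c(m,k)\geq\Big(\frac m{28C}\Big)^{\theta(k-1)}
\left(\binom nm\Big/\binom n{m-1}^\theta\right)^k.
\]
By \eqref{lambda} the last factor tends to $\lambda_m^k$ as $n\to\infty$. As $1<\theta<2$ and
$\lambda_m\geq1/e$, the theorem holds with $a=e^{-1}(28C)^{-2}$.
\end{proof}

Combining this with Theorem \ref{allflats}, we have:

\begin{cor}\label{almostall}
Conjecture \ref{conj} is false for all pairs $(m,k)$ with $m\geq3$ and $k\geq2$, except possibly for
finitely many pairs $(m,2)$ with $m\geq5$.
\end{cor}

When $m$ is small, the lower bound in Theorem \ref{order} does not grow with $k$. To get exponential
growth for every $m$ we return to Proposition \ref{group}.

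\begin{thm}\label{exponential}
For each $m\geq3$ we have
\[
\Big(1-\frac1m\Big)^mm^{\theta^2}\leq\liminf_{k\to\infty}c(m,k)^{1/k}
\leq\limsup_{k\to\infty}c(m,k)^{1/k}\leq m^\theta.
\]
For example, $3.5^k\leq c(3,k)\leq5.2^k$ for all large $k$.
\end{thm}

\begin{proof}
The upper bound follows from Theorem \ref{upper}, since $(mk)!/k!^m\leq m^{mk}$.

For the lower bound, fix a prime $q$ dividing $m-1$, and let $G=\F_q^t$, where $t$ is the largest
integer with $q^t\leq m^{\theta k}$. As $k\to\infty$ we have $|G|^{\theta/k}\to m^{\theta^2}$, and
$\kappa(m,k)^{1/k}\to(1-1/m)^m$ by Stirling's formula. So it suffices to show that the probability
$P$ in Proposition \ref{group} is at least $k^{-O(1)}$. Here and below the implied constants depend
only on $m$.

For an ordered partition $\pi$ of $[mk]$ into $m$ blocks of size $k$, let
$V_\pi\subseteq\F_q^{mk}$ be the space of vectors which are constant on each block, and whose $m$
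values on the blocks sum to zero. It has dimension $m-1$. It does not contain $(1,\ldots,1)$, since
$m\equiv1\pmod q$. The block sums of $g_1,\ldots,g_{mk}$ are all equal if and only if
$\sum_iv_ig_i=0$ for all $v\in V_\pi$. Moreover, for any subspace $V\subseteq\F_q^{mk}$, the
probability that $\sum_iv_ig_i=0$ for all $v\in V$ is $|G|^{-\dim V}$. Hence, if $X$ is the number
of ordered partitions with equal block sums, then
\begin{equation}\label{moment}
\frac1P\leq\frac{\Ex X^2}{(\Ex X)^2}=\Ex\big[|G|^{\dim(V_\pi\cap V_{\pi'})}\big],
\end{equation}
where $\pi$ is fixed and $\pi'$ is uniformly random.

Let $\rho$ be the finest partition of $[mk]$ refined by both $\pi$ and $\pi'$, and suppose that it
has $j$ classes. The vectors of $V_\pi\cap V_{\pi'}$ are constant on these classes, and
$(1,\ldots,1)$ is not among them. So $\dim(V_\pi\cap V_{\pi'})\leq j-1$.

Given $\pi$, there are $O(1)$ possibilities for $\rho$. Fix one, with classes of sizes
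$m_1k,\ldots,m_jk$. By Stirling's formula, the probability that $\pi'$ refines it is
\[
\frac{m!}{m_1!\cdots m_j!}\cdot\frac{(m_1k)!\cdots(m_jk)!}{(mk)!}
\leq k^{O(1)}\,m^{-mk}\prod_{i=1}^jm_i^{m_ik}.
\]
The convexity of $x\log x$ on the interval $[1,m]$ gives $m_i^{m_i}\leq m^{\theta(m_i-1)}$. So this
probability is at most
\[
k^{O(1)}m^{\theta k(m-j)-mk}=k^{O(1)}m^{-\theta k(j-1)}\leq k^{O(1)}|G|^{-(j-1)}.
\]
Each $\rho$ therefore contributes at most $k^{O(1)}$ to the right hand side of \eqref{moment}, as
required. For $m=3$ the two bounds are $8\cdot3^{-3/4}=3.509\ldots$ and $3^{3/2}=5.196\ldots$.
\end{proof}

For planes in $\F^6$, Theorems \ref{upper} and \ref{planes} place the constant between $0.588$ and
$1.826$. For lines, the theorem of \cite{YZ} says that star configurations are asymptotically best
possible. It may be that a version of this persists for flats, provided that one is allowed to
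select among the flats of the configuration.

\begin{ques}
Is $c(m,k)$ equal to the supremum of $J(\EE)/|\EE|^\theta$ over all nonempty finite families $\EE$
of $(m-1)k$-sets? What is this supremum when $m=3$ and $k=2$?
\end{ques}

\begin{thebibliography}{CEG}

\bibitem[CY1]{CY1} T.-W. Chao and H.-H. H. Yu, \emph{Tight bound and structural theorem for joints},
arXiv:2307.15380.

\bibitem[CY2]{CY2} T.-W. Chao and H.-H. H. Yu, \emph{When joints meet extremal graph theory},
preprint, 2024.

\bibitem[CEG]{CEG} B. Chazelle, H. Edelsbrunner, L. J. Guibas, R. Pollack, R. Seidel, M. Sharir and
J. Snoeyink, \emph{Counting and cutting cycles of lines and rods in space}, Comput. Geom.
\textbf{1} (1992), 305--323.

\bibitem[GS]{GS} R. L. Graham and N. J. A. Sloane, \emph{Lower bounds for constant weight codes},
IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem[GK]{GK} L. Guth and N. H. Katz, \emph{Algebraic methods in discrete analogs of the Kakeya
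problem}, Adv. Math. \textbf{225} (2010), 2828--2839.

\bibitem[KSS]{KSS} H. Kaplan, M. Sharir and E. Shustin, \emph{On lines and joints}, Discrete Comput.
Geom. \textbf{44} (2010), 838--843.

\bibitem[P]{P} O. Pikhurko, \emph{Constructions of Tur\'an systems that are tight up to a
multiplicative constant}, Adv. Math. \textbf{464} (2025), 110148.

\bibitem[Q]{Q} R. Quilodr\'an, \emph{The joints problem in $\mathbb R^n$}, SIAM J. Discrete Math.
\textbf{23} (2010), 2211--2213.

\bibitem[TYZ]{TYZ} J. Tidor, H.-H. H. Yu and Y. Zhao, \emph{Joints of varieties}, Geom. Funct. Anal.
\textbf{32} (2022), 302--339.

\bibitem[W]{W} D. W. Walkup, \emph{Matchings in random regular bipartite digraphs}, Discrete Math.
\textbf{31} (1980), 59--64.

\bibitem[YZ]{YZ} H.-H. H. Yu and Y. Zhao, \emph{Joints tightened}, Amer. J. Math. \textbf{145}
(2023), 569--583.

\end{thebibliography}

\end{document}
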